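\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Schr\"odinger maps into the hyperbolic plane]
{Schr\"odinger maps into the hyperbolic plane: non-concentration and
rigidity for large data without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth solutions of the energy-critical equation
\[
\partial_t\phi=\phi\times\Delta\phi,\qquad \phi:\R^2\times[0,T)\to\Hy,
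\]
of arbitrary energy and with no symmetry. If $T<\infty$, we prove that
the time-averaged energy in any backward paraboloid with vertex at time
$T$ tends to zero. This excludes the kind of singularity that is known
to occur for maps into the sphere. If the limit of the solution at time
$T$ is in $H^2\cap W^{1,\infty}$, then no compact set of zero length
attracts energy. We also prove that there are no solitary waves at any
energy, and that a solution which stays localized must have large
amplitude and must travel with positive speed in the direction of its
momentum. The large data conjecture of Bejenaru, Ionescu, Kenig and
Tataru is not settled here, because rapidly moving concentrations are
not excluded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{INTRO}

This paper is about large solutions of the Schr\"odinger map problem
\begin{equation}\label{SM}
\begin{cases}
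\partial_t\phi=\phi\times\Delta\phi\quad\text{on }\R^2\times[0,T);\\
\phi(0)=\phi_0,
\end{cases}
\end{equation}
for maps with values in the hyperbolic plane. Bejenaru, Ionescu, Kenig
and Tataru \cite{BIKT} proved global regularity for maps into the sphere
$\Sp$ with small critical norm, and Li \cite{Li} treated small energy
maps into compact K\"ahler manifolds. Since there are no nonconstant
finite energy harmonic maps from $\R^2$ to $\Hy$, it is conjectured that
for this target all finite energy solutions are global and scatter, see
\cite[Conjecture 1.2]{BIKT3} and \cite{Tat}. We do not prove this
conjecture. We exclude several of the ways in which it could fail, with
no restriction on the energy and no symmetry assumption.

We first fix the notation. For $X,Y,Z\in\R^3$ let
\[
\langle X,Y\rangle=X_3Y_3-X_1Y_1-X_2Y_2,\qquad
\langle X\times Y,Z\rangle=-\det(X,Y,Z).
\]
Then $\Hy=\{\langle X,X\rangle=1,\ X_3>0\}$ has the metric
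$g=-\langle\cdot,\cdot\rangle$, the complex structure $JV=X\times V$,
and the distance $d$ given by $\cosh d(X,Y)=\langle X,Y\rangle$. Lengths
of tangent vectors, such as $|\nabla\phi|$, are measured with $g$. Let
$Q=(0,0,1)$ and
\[
\begin{split}
H^\infty_Q&=\{f:\R^2\to\Hy:\ f-Q\in H^k\text{ for all }k\geq0\},\\
\EE_Q&=\{f:\R^2\to\Hy:\ f\in W^{1,1}_{loc},\ d(f,Q)\in L^2,\
|\nabla f|\in L^2\}.
\end{split}
\]
We measure the distance between two maps by
$\dd(f_0,f_1)=\|d(f_0,f_1)\|_{L^2(\R^2)}$. A \emph{solution} on an
interval $I$ is a map $\phi\in C(I:H^\infty_Q)$ which satisfies the
equation in \eqref{SM}; see \cite{Ga} for the local theory. Solutions
conserve the energy, the mass and the momentum,
\begin{equation}\label{conserved}
E=\frac12\int|\nabla\phi|^2dx,\qquad M=\int(\phi_3-1)\,dx,\qquad
P=\int\frac{\phi_1\nabla\phi_2-\phi_2\nabla\phi_1}{1+\phi_3}\,dx.
\end{equation}

The main theorem says that a singularity cannot concentrate energy while
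staying at rest on the parabolic scale.

\begin{theorem}\label{Main1}
(Non-concentration in paraboloids) Let $\phi$ be a solution on $[0,T)$,
where $T<\infty$.

(a) There is a terminal map $\phi^*\in\EE_Q$ with
$E(\phi^*)\leq E(\phi_0)$ such that
\begin{equation}\label{deltadef}
\delta(s):=\sup_{T-s\leq t<T}\dd(\phi(t),\phi^*)=o(\sqrt s)
\quad\text{as }s\to0.
\end{equation}

(b) If $R(s)\to0$ and $R(s)\delta(s)=o(s)$ as $s\to0$, then
\begin{equation}\label{nonconc}
\lim_{s\to0}\ \sup_{x_0\in\R^2}\ \frac1s\int_{T-s}^T
\int_{|x-x_0|\leq R(s)}|\nabla\phi|^2\,dxdt=0.
\end{equation}
In particular \eqref{nonconc} always holds with $R(s)=A\sqrt s$, for
every $A>0$. If $\phi^*-Q\in H^\sigma$ for some $\sigma\in(1,2)$, it
holds whenever $R(s)=o(s^{1-\sigma/2})$.
\end{theorem}

Since \eqref{nonconc} is uniform in $x_0$, it also applies to finitely
many centers which move along curves of class $C^{1/2}$. When the
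terminal map is a little more regular, the shrinking balls can be
replaced by a fixed set.

\begin{theorem}\label{Main2}
(Sets of zero length) Let $\phi$ be as in Theorem \ref{Main1}, and
assume that $\phi^*-Q\in H^2\cap W^{1,\infty}$. If $\Sigma\subset\R^2$
is compact and has zero one-dimensional Hausdorff measure, then
\begin{equation}\label{nulllength}
\lim_{\rho\to0}\ \limsup_{s\to0}\ \frac1s\int_{T-s}^T
\int_{\dist(x,\Sigma)\leq\rho}|\nabla\phi|^2\,dxdt=0.
\end{equation}
\end{theorem}

The other two theorems concern obstructions to scattering. We call a
solution on $[0,\infty)$ \emph{localized} around $y:[0,\infty)\to\R^2$
if
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_{t\geq0}\int_{|x-y(t)|\geq R}
\big(\phi_3-1+|\nabla\phi|^2\big)\,dx=0.
\end{equation}
No bound on higher derivatives is required.

\begin{theorem}\label{Main3}
(Localized solutions) Let $\phi$ be a nonconstant solution which is
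localized around $y$. Then $P\neq0$,
\begin{equation}\label{ballistic}
\lim_{t\to\infty}\frac{y(t)\wedge P}{t}=0,\qquad
\liminf_{t\to\infty}\frac{y(t)\cdot P}{t}>\frac{2|P|^2}{M},
\end{equation}
and
\begin{equation}\label{nine}
\limsup_{t\to\infty}\ \sup_{x\in\R^2}\ \cosh d(\phi(x,t),Q)>9.
\end{equation}
\end{theorem}

In particular there are no nonconstant time-periodic solutions. A
\emph{solitary wave} is a solution of the form
$\phi(x,t)=G_t(\phi_0(L_tx))$, where $G_t$ and $L_t$ are continuous
one-parameter groups of isometries of $\Hy$ and of $\R^2$.

\begin{theorem}\label{Main4}
(No solitary waves) Every solitary wave is constant.
\end{theorem}

All four theorems depend on the sign of the curvature. For maps into
$\Sp$, Merle, Rapha\"el and Rodnianski \cite{MRR} and Perelman \cite{Pe}
constructed solutions which concentrate the energy $4\pi$ at a fixed
point, on a scale $o(\sqrt{T-t})$; see also \cite{JXYZ}. The terminal
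maps in \cite{Pe} can have any prescribed finite regularity. The sphere
also carries travelling solitary waves with energy below $4\pi$. These
were found numerically by Cooper \cite{Co}, and were constructed
recently by Wei \cite{We} and by Chung and Han \cite{ChHa}. Their
amplitude can be arbitrarily small, and they disprove the scattering
part of the threshold conjecture for $\Sp$. Theorems \ref{Main3} and
\ref{Main4} show that the conjecture for $\Hy$ cannot fail in the same
way.

The unconditional large data theory has so far relied on a continuous
symmetry. After the small energy results of Chang, Shatah and Uhlenbeck
\cite{ChShUh}, radial maps into $\Sp$ were treated by Gustafson and Koo
\cite{GuKo}, and equivariant maps into $\Sp$ below the ground state in
\cite{BIKT2}. The work closest to ours is \cite{BIKT3}, which proves the
conjecture for equivariant maps into $\Hy$. Without symmetry, Smith
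\cite{Sm} and Dodson and Smith \cite{DoSm} proved regularity under an
assumption on the space-time $L^4$ norm of $\nabla\phi$.

For wave maps into $\Hy$ the large data problem was solved by Krieger
and Schlag \cite{KrSc}, Sterbenz and Tataru \cite{StTa}, and Tao (see
\cite{Ta1} and the other papers in that series). There the geometric
part of the proof rules out concentration inside a light cone, and
Theorem \ref{Main1} is a counterpart of that step. Finite speed of
propagation confines a singularity of a wave map to a cone, but nothing
confines a singularity of \eqref{SM} to a paraboloid. Two scenarios are
therefore left open here. One is a concentration of energy which moves
much faster than the parabolic rate. The other is a localized travelling
solution of large amplitude which is not a solitary wave. We also do not
prove a continuation criterion in terms of the quantities in
\eqref{nonconc} and \eqref{nulllength}.

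Our starting point is the balance law for the momentum, which goes back
to Papanicolaou and Tomaras \cite{PaTo} and to Grillakis and
Stefanopoulos \cite{GrSt}. Virial identities of this kind were used
under equivariance in \cite{BIKT2} and \cite{BIKT3}. The momentum
density depends on the choice of a K\"ahler potential. For Theorems
\ref{Main1} and \ref{Main2} we choose a Busemann function $b$, which is
convex and has bounded gradient.

There are two difficulties. The first is that on the parabolic scale the
virial is as large as the energy integral that it should control. We
bound its increment by the symplectic area swept between the two time
slices, and hence by their $L^2$ distance. This distance is $o(\sqrt s)$
because \eqref{SM} is in divergence form, an argument which is related
to the use of the mass by Kenig and Merle \cite{KeMe}.

The second difficulty is that the Hessian of $b$ is degenerate. The
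virial identity controls only the horocyclic component $W$ of
$\nabla\phi$. In the coordinates of Section \ref{SETUP}, the map
\begin{equation}\label{liouville}
a=-t,\qquad b=\log\frac{8}{(1+|x|^2)^2}
\end{equation}
solves the equation with $W\equiv0$, and its energy diverges only
logarithmically. So the other component of $\nabla\phi$ cannot be
recovered by a local or perturbative argument, and it has to be
recovered on all small scales at once. We do this in Section
\ref{EQUI}, using functionals of the local averages of $\phi$ which are
invariant under the isometries that fix the center of the horocycles.

Theorem \ref{Main3} is proved by comparing the virial with the center of
mass. The idea of such a comparison is taken from Tao's work on the
generalized KdV equation \cite{Ta2} and from Duyckaerts, Holmer and
Roudenko \cite{DHR}. Theorem \ref{Main4} combines a maximum principle
with the theorem of Koch and Tataru \cite{KoTa} on embedded eigenvalues.

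\section{The balance laws and the horocyclic coordinates}\label{SETUP}

Repeated spatial indices are summed. Let
$\tau(\phi)=\Delta\phi-|\nabla\phi|^2\phi$ be the tension field. The
equation can be written as
\begin{equation}\label{twoforms}
\partial_t\phi=J\tau(\phi)=\partial_k(\phi\times\partial_k\phi).
\end{equation}

Let $K$ be a smooth function on $\Hy$ with $\Delta_gK=1$, and let
$\alpha=g(J\nabla K,\cdot)$. For a unit vector $V$ we have
\[
d\alpha(V,JV)=\Hess K(V,V)+\Hess K(JV,JV)=1,
\]
so $d\alpha=g(J\cdot,\cdot)$. Hence any smooth family of maps
$f=f(x,\sigma)$ satisfies
\begin{equation}\label{cartan}
\partial_\sigma\big[\alpha(\partial_jf)\big]
=\partial_j\big[\alpha(\partial_\sigma f)\big]
+g(J\partial_\sigma f,\partial_jf).
\end{equation}
For a solution $\phi$ we set
\begin{equation}\label{stress}
\begin{gathered}
p_j=\alpha(\partial_j\phi),\qquad
h=\Hess K(\partial_k\phi,\partial_k\phi),\\
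S_{jk}=g(\partial_j\phi,\partial_k\phi)
+\delta_{jk}\big(h-\tfrac12|\nabla\phi|^2\big).
\end{gathered}
\end{equation}
By \eqref{twoforms},
\[
\begin{split}
\alpha(\partial_t\phi)&=g(\nabla K,\tau(\phi))=\Delta[K(\phi)]-h,\\
g(J\partial_t\phi,\partial_j\phi)&=-g(\tau(\phi),\partial_j\phi)
=-\partial_k\big[g(\partial_j\phi,\partial_k\phi)\big]
+\tfrac12\partial_j|\nabla\phi|^2.
\end{split}
\]
Thus \eqref{cartan} with $\sigma=t$ gives the momentum law
\begin{equation}\label{momlaw}
\partial_tp_j+\partial_kS_{jk}=\partial_j\Delta[K(\phi)],
\qquad S_{11}+S_{22}=2h.
\end{equation}
We use two choices of $K$.

\smallskip
\noindent\emph{Horocyclic coordinates.} Define
\begin{equation}\label{horo}
u=e^b=\phi_3+\phi_1,\qquad a=\phi_2/u,\qquad W=u\nabla a.
\end{equation}
The pair $(a,b)$ is a global chart in which $g=db^2+e^{2b}da^2$. The
frame $e_1=\partial_b$, $e_2=e^{-b}\partial_a=Je_1$ is orthonormal, and
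\[
|\nabla\phi|^2=|\nabla b|^2+|W|^2,\qquad
\tau(\phi)=(\Delta b-|W|^2)e_1+(\dv W+W\cdot\nabla b)e_2.
\]
So the equation becomes
\begin{equation}\label{abeq}
\partial_tb=-\dv W-W\cdot\nabla b,\qquad
u\,\partial_ta=\Delta b-|W|^2,
\end{equation}
or, in divergence form,
\begin{equation}\label{ueq}
\partial_tu=-\dv(uW),\qquad \partial_t(au)=\Delta b-\dv(auW).
\end{equation}
For $c,c'\in\R$ the map
\begin{equation}\label{affine}
(a,b)\mapsto(e^ca+c',\,b-c)
\end{equation}
is an isometry which preserves $\nabla b$, $W$ and the equations
\eqref{abeq}, \eqref{ueq}.

The function $K=b$ is $1$-Lipschitz on $\Hy$ and has Hessian
$e^{2b}da^2$. For this choice
\begin{equation}\label{busemann}
|\alpha|=1,\qquad p=W,\qquad h=|W|^2.
\end{equation}
This is the choice used in Sections \ref{OUTLINE}--\ref{EQUI}.

\smallskip
\noindent\emph{Polar coordinates.} Let $(r,\vartheta)$ be geodesic polar
coordinates at $Q$, and let $m=\phi_3-1=\cosh r-1$. The smooth function
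$K=\log(1+\cosh r)$ has $K'(r)=\tanh(r/2)$ and
\[
\Hess K=\frac{1}{m+2}\,dr^2+\frac{m+1}{m+2}\,\sinh^2r\,d\vartheta^2.
\]
For this choice $p=m\nabla\vartheta$ is the density of $P$ in
\eqref{conserved}, and
\begin{equation}\label{hpolar}
h=\frac{|\nabla r|^2}{m+2}+\frac{m+1}{m}|p|^2\quad\text{on }\{m>0\}.
\end{equation}
On $\{m=0\}$ we have $\nabla\phi=0$ almost everywhere, and we set
$|p|^2/m=0$ there. The third component of \eqref{twoforms} is the mass
law
\begin{equation}\label{masslaw}
\partial_tm+\dv q=0,\qquad
q=\phi_1\nabla\phi_2-\phi_2\nabla\phi_1=(m+2)p.
\end{equation}
We note that $|p|\leq\sqrt m\,|\nabla\phi|$ and
$|q|\leq\sinh r\,|\nabla\phi|$. This choice is used in Section
\ref{RIGID}.

\section{Averages over balls}\label{AVERAGES}

Unless stated otherwise, implicit constants depend only on an upper
bound for the energy. For a ball $B=B(x,\lambda)$ let $f_B$ be the mean
of $f$ over $B$, and let
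\[
\|f\|_{k,B}=\Big(\frac1{|B|}\int_B|f|^k\Big)^{1/k}.
\]
We write $\MM$ for the Hardy--Littlewood maximal operator. We fix a
radial function $\eta\in C_c^\infty(B(0,1))$ with $\eta\geq0$ and
$\int\eta=1$, and we set $\theta=\Delta\eta$. For a kernel $f$ we write
$f_\lambda=\lambda^{-2}f(\cdot/\lambda)$. We also fix
$\zeta\in C_c^\infty(B(0,2))$ with $0\leq\zeta\leq1$ and $\zeta=1$ on
$B(0,1)$.

We need three standard inequalities for real functions on $\R^2$. The
first is the Poincar\'e--Sobolev inequality
\begin{equation}\label{poincare}
\|f-f_B\|_{l,B}\lesssim\lambda\|\nabla f\|_{k,B},\qquad
(k,l)\in\{(1,2),\ (\tfrac32,6),\ (\tfrac74,14)\}.
\end{equation}
The other two are forms of Trudinger's inequality. If
$\|\nabla f\|_{L^2}\lesssim1$ and $1\leq k<\infty$, then
\begin{align}
\|e^{|f-f_B|}\|_{k,B}&\lesssim_k1,\label{trud1}\\
\|e^{k|f|}-1\|_{L^2}&\lesssim_k\|f\|_{L^2}.\label{trud2}
\end{align}
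See \cite[Chapter 7]{GiTr} for \eqref{poincare} and \eqref{trud1}. The
bound \eqref{trud2} follows by expanding the exponential and using
$\|f\|_{L^n}\lesssim\sqrt n\,\|f\|_{L^2}^{2/n}\|\nabla f\|_{L^2}^{1-2/n}$
for $n\geq2$, see \cite{Oz}.

Given a solution, a time $t$ and a ball $B=B(x,\lambda)$, we define
\begin{equation}\label{betawv}
\beta=\|b-b_B\|_{14,B},\qquad w=\|W\|_{7/4,B},\qquad
v=\||\nabla\phi|\|_{7/4,B}.
\end{equation}
These functions of $(t,x,\lambda)$ are invariant under \eqref{affine}.
By \eqref{poincare} and H\"older's inequality,
\begin{equation}\label{betasmall}
w\leq v,\qquad \beta\lesssim\lambda v\lesssim1.
\end{equation}
For fixed $(t,x,\lambda)$ we can always use \eqref{affine} to arrange
that $a_B=b_B=0$.

\begin{lemma}\label{normal}
If $a_B=b_B=0$, then
\begin{gather}
\|u-1\|_{12,B}+\|u^{-1}-1\|_{12,B}\lesssim\beta,\qquad
\|u-1-b\|_{1,B}\lesssim\beta^2,\label{n1}\\
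\|\nabla a-W\|_{1,B}+\|uW-W\|_{1,B}\lesssim\beta w,\label{n2}\\
\|a\|_{6,B}\lesssim\lambda w,\qquad
\|au-a\|_{1,B}\lesssim\lambda\beta w,\qquad
\|auW\|_{1,B}\lesssim\lambda w^2.\label{n3}
\end{gather}
Moreover $\eta_\lambda*u(x)\gtrsim1$ and
$\eta_\lambda*u(x)=1+O(\beta)$.
\end{lemma}

\begin{proof}
We have $|e^{\pm b}-1|\leq|b|e^{|b|}$ and $|e^b-1-b|\leq b^2e^{|b|}$, so
\eqref{n1} follows from \eqref{trud1}. Since $\nabla a=u^{-1}W$, we get
\eqref{n2}. Since $\frac1{12}+\frac47<\frac23$, we also get
$\|\nabla a\|_{3/2,B}\lesssim w$, and then \eqref{poincare} gives the
first bound in \eqref{n3}. The other two follow from H\"older's
inequality, because $\frac16+\frac1{12}+\frac47<1$. Finally,
$\eta_\lambda*u\geq\exp(\eta_\lambda*b)\geq e^{-C\beta}$ at $x$ by
Jensen's inequality, and the last claim follows from \eqref{n1}.
\end{proof}

\section{Outline of the proof}\label{OUTLINE}

In this section we deduce Theorems \ref{Main1} and \ref{Main2} from
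three propositions. Throughout, $\phi$ is a solution on $[0,T)$ with
$T<\infty$, and $S_{jk}$ is the tensor \eqref{stress} for $K=b$.

\begin{proposition}\label{PropTerminal}
(The terminal map) There is $\phi^*\in\EE_Q$ with
$E(\phi^*)\leq E(\phi_0)$ such that \eqref{deltadef} holds. In addition,
with constants that depend on $\phi^*$,
\[
\delta(s)\lesssim
\begin{cases}
s^{\sigma/2}&\text{if }\phi^*-Q\in H^\sigma,\ \sigma\in(1,2);\\
s&\text{if }\phi^*-Q\in H^2\cap W^{1,\infty}.
\end{cases}
\]
\end{proposition}

This is proved in Section \ref{TERMINAL}. We write $b^*$ for the
coordinate $b$ of $\phi^*$. Since $b$ is $1$-Lipschitz on $\Hy$, we have
$b^*\in H^1$ and
\begin{equation}\label{bconv}
\|b(t)-b^*\|_{L^2}\leq\delta(s),\qquad T-s\leq t<T.
\end{equation}

\begin{proposition}\label{PropVirial}
(Virial estimate) For any $X\in C_c^\infty(\R^2:\R^2)$ and $s\in(0,T]$,
\[
\Big|\int_{T-s}^T\int\big(\partial_kX_j\,S_{jk}
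+\nabla\dv X\cdot\nabla b\big)\,dxdt\Big|
\lesssim\big(\|X\|_{L^\infty}+\|\dv X\|_{L^2}\big)\delta(s).
\]
\end{proposition}

\begin{proof}
Let $t_0=T-s<t_1<T$. By \eqref{momlaw} and \eqref{busemann}, the
integral over $[t_0,t_1]$ equals $\int X\cdot(W(t_1)-W(t_0))\,dx$. Let
$\sigma\mapsto f(x,\sigma)$, $\sigma\in[0,1]$, be the geodesic from
$\phi(x,t_0)$ to $\phi(x,t_1)$. The map $f$ is smooth, and
$|\partial_\sigma f|=d(\phi(t_0),\phi(t_1))$. Each $\partial_jf$ is a
Jacobi field, so its length is convex in $\sigma$ and
\[
|\partial_jf|\leq|\partial_j\phi(t_0)|+|\partial_j\phi(t_1)|.
\]
Integrating \eqref{cartan} we obtain
\[
\int X\cdot(W(t_1)-W(t_0))\,dx=\int_0^1\!\!\int
\big[-\dv X\,\alpha(\partial_\sigma f)
+X_j\,g(J\partial_\sigma f,\partial_jf)\big]\,dxd\sigma.
\]
Here $|\alpha|=1$ and $\|\partial_\sigma f\|_{L^2}\leq2\delta(s)$. We
apply the Cauchy--Schwarz inequality and let $t_1\to T$.
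\end{proof}

The virial estimate controls $W$ only. The next proposition, proved in
Section \ref{EQUI}, recovers the whole energy.

\begin{proposition}\label{PropEqui}
(Equipartition) Let $s_n\to0$, let $\Sigma_n\subset\R^2$ be compact, and
let $U_n=\{x:\dist(x,\Sigma_n)\leq2\sqrt{s_n}\}$. Assume that
\[
|U_n|\to0\qquad\text{and}\qquad
\frac1{s_n}\int_{T-s_n}^T\int_{U_n}|W|^2\,dxdt\to0.
\]
Then
\[
\frac1{s_n}\int_{T-s_n}^T\int_{\Sigma_n}|\nabla\phi|^2\,dxdt\to0.
\]
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{Main1}]
Part (a) is contained in Proposition \ref{PropTerminal}, which also
shows that the two choices of $R$ listed in part (b) are admissible. By
\eqref{deltadef} we may replace $R(s)$ by $\max(R(s),\sqrt s)$.

Fix $s$, a center $x_0$ and an integer $k\geq1$. For $\rho>0$ let
\[
e_\rho(t)=\int_{\rho\leq|x-x_0|\leq2\rho}|\nabla\phi(t)|^2\,dx.
\]
The annuli corresponding to $\rho=3\cdot2^iR(s)$, $0\leq i<k$, have
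disjoint interiors. So for one of these values of $\rho$ we have
$s^{-1}\int_{T-s}^Te_\rho\,dt\lesssim k^{-1}$.

We apply Proposition \ref{PropVirial} with
$X=(x-x_0)\zeta((x-x_0)/\rho)$. Then
\[
\|X\|_{L^\infty}+\|\dv X\|_{L^2}\lesssim\rho,\qquad
\|\nabla X\|_{L^\infty}+\|\nabla\dv X\|_{L^2}\lesssim1.
\]
On $B(x_0,\rho)$ we have $\partial_kX_jS_{jk}=2|W|^2$ and
$\nabla\dv X=0$. Therefore
\[
\begin{split}
\frac1s\int_{T-s}^T\int_{|x-x_0|\leq3R(s)}|W|^2\,dxdt
&\lesssim\frac{\rho\,\delta(s)}{s}
+\frac1s\int_{T-s}^T\big(e_\rho+e_\rho^{1/2}\big)\,dt\\
&\lesssim2^k\frac{R(s)\delta(s)}{s}+k^{-1/2}.
\end{split}
\]
Letting first $s\to0$ and then $k\to\infty$, we see that the left-hand
side tends to zero uniformly in $x_0$. Now take any $s_n\to0$ and
$x_n\in\R^2$, and apply Proposition \ref{PropEqui} to
$\Sigma_n=\{|x-x_n|\leq R(s_n)\}$. This proves \eqref{nonconc}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Main2}]
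Here constants may depend on $\phi^*$. Suppose that \eqref{nulllength}
fails, and let $\Sigma_n=\{\dist(x,\Sigma)\leq1/n\}$. Then there are
$\eps>0$ and $s_n\leq n^{-2}$ such that
\begin{equation}\label{contra}
\frac1{s_n}\int_{T-s_n}^T\int_{\Sigma_n}|\nabla\phi|^2\,dxdt\geq\eps.
\end{equation}
The functions $s_n^{-1}\int_{T-s_n}^TS_{jk}\,dt$ are bounded in $L^1$.
Along a subsequence they converge vaguely to finite signed measures
$\nu_{jk}$. The measure $\nu=\nu_{11}+\nu_{22}$ is the limit of the time
averages of $2|W|^2$.

We divide the estimate in Proposition \ref{PropVirial} by $s_n$ and pass
to the limit, using $\delta(s)\lesssim s$ and \eqref{bconv}. Since
$\Delta b^*\in L^2$, we have
$|\int\nabla\dv X\cdot\nabla b^*|\lesssim\|\dv X\|_{L^2}$, and so
\begin{equation}\label{divnu}
\Big|\int\partial_kX_j\,d\nu_{jk}\Big|
\lesssim\|X\|_{L^\infty}+\|\dv X\|_{L^2},\qquad X\in C_c^\infty.
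\end{equation}

Let $Z$ be the projection of $\Sigma$ on the $x_1$ axis. It is a compact
set of Lebesgue measure zero. Choose $g_i\in C_c^\infty(\R)$ with
$0\leq g_i\leq1$, $\int g_i\to0$ and $g_i\to\mathbf1_Z$ pointwise. Given
$f\in C_c^\infty(\R^2)$, we use \eqref{divnu} with
\[
X=\Big(f(x)\int_{-\infty}^{x_1}g_i,\ 0\Big).
\]
As $i\to\infty$ the right-hand side tends to zero, and dominated
convergence gives $\int_{Z\times\R}f\,d\nu_{11}=0$. Since $f$ is
arbitrary, the restriction of $\nu_{11}$ to $Z\times\R$ vanishes. In
particular $\nu_{11}(\Sigma)=0$. In the same way $\nu_{22}(\Sigma)=0$,
so $\nu(\Sigma)=0$.

The sets $U_n$ of Proposition \ref{PropEqui} lie within distance $3/n$
of $\Sigma$. Hence $|U_n|\to0$, and for every fixed $l$, along the
subsequence,
\[
\limsup_{n\to\infty}\frac2{s_n}\int_{T-s_n}^T\int_{U_n}|W|^2\,dxdt
\leq\nu(\Sigma_l).
\]
The right-hand side tends to $\nu(\Sigma)=0$ as $l\to\infty$. Thus
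Proposition \ref{PropEqui} applies, and it contradicts \eqref{contra}.
\end{proof}

\section{The terminal map: proof of Proposition \ref{PropTerminal}}
\label{TERMINAL}

We write $|\cdot|_e$ for the Euclidean norm on $\R^3$. If $X\in\Hy$,
$\rho=d(X,Q)$ and $V$ is tangent at $X$, then
\begin{equation}\label{euclid}
|X-Q|_e\lesssim e^\rho-1,\qquad |V|_e\lesssim e^\rho|V|.
\end{equation}
We begin by comparing the solution with a fixed map.

\begin{lemma}\label{compare}
Let $\psi:\R^2\to\Hy$ satisfy $\psi-Q\in H^2\cap W^{1,\infty}$ and
$E(\psi)\lesssim1$. Then, for $t,t'\in[0,T)$,
\[
\dd(\phi(t),\psi)\lesssim\dd(\phi(t'),\psi)
+|t-t'|\big(\|\nabla\psi\|_{L^\infty}+\|\tau(\psi)\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
Let $\rho=d(\phi,\psi)$, $Z=\phi-\psi$, and
\[
D(t)=\int(\cosh\rho-1)\,dx=-\frac12\int\langle Z,Z\rangle\,dx.
\]
Since $|\nabla\rho|\leq|\nabla\phi|+|\nabla\psi|$, the bound
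\eqref{trud2} gives
\begin{equation}\label{Dequiv}
D\approx\|\rho\|_{L^2}^2\approx\|e^{2\rho}-1\|_{L^2}^2.
\end{equation}
We use \eqref{twoforms} and integrate by parts twice:
\[
\begin{split}
D'&=\int\langle\phi\times\partial_k\phi,\partial_kZ\rangle\,dx
=\int\det(\phi,\partial_k\phi,\partial_k\psi)\,dx\\
&=\int\big[\det(Z,\partial_k\phi,\partial_k\psi)
+\det(\psi,\partial_kZ,\partial_k\psi)\big]\,dx\\
&=\int\big[\det(Z,\partial_k\phi,\partial_k\psi)
-\det(\psi,Z,\tau(\psi))\big]\,dx.
\end{split}
\]
The last integrand is invariant under orientation preserving isometries
of $\Hy$. To estimate it at a point $x$ we may therefore assume that
$\psi(x)=Q$. By \eqref{euclid} and \eqref{Dequiv},
\[
|D'|\lesssim\int(e^{2\rho}-1)\big(|\nabla\phi||\nabla\psi|
+|\tau(\psi)|\big)\,dx
\lesssim D^{1/2}\big(\|\nabla\psi\|_{L^\infty}+\|\tau(\psi)\|_{L^2}\big).
\]
The lemma follows by integration.
\end{proof}

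Next we regularize maps in $\EE_Q$. Let
$\Pi(F)=F/\langle F,F\rangle^{1/2}$, which is a smooth map from the open
forward cone onto $\Hy$. For $f\in\EE_Q$ and $\ell>0$ set
\[
F=\eta_\ell*f,\qquad f^\ell=\Pi(F).
\]
We have $\langle F,F\rangle\geq1$, since it is an average of values of
$\cosh d$. Also $f-Q\in L^2$, by \eqref{euclid} and \eqref{trud2}. Thus
$f^\ell\in H^\infty_Q$.

\begin{lemma}\label{regularize}
If $f\in\EE_Q$ and $E(f)\lesssim1$, then
\[
E(f^\ell)\lesssim1,\qquad
\|\nabla f^\ell\|_{L^\infty}+\|\tau(f^\ell)\|_{L^2}\lesssim\ell^{-1},
\qquad \dd(f,f^\ell)\lesssim\ell.
\]
Moreover $\dd(f,f^\ell)=o(\ell)$ as $\ell\to0$.
\end{lemma}

\begin{proof}
Fix $x$, and let $B=B(x,\ell)$ and $V(x)=\||\nabla f|\|_{1,B}$. Then
$V\lesssim\ell^{-1}$ and $\|V\|_{L^2}\lesssim1$. Integration along
segments gives, at every Lebesgue point $y\in B$ of $f$,
\begin{equation}\label{riesz}
\frac1{|B|}\int_Bd(f(y),f(z))\,dz
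\lesssim\int_B\frac{|\nabla f(z)|}{|y-z|}\,dz.
\end{equation}
Averaging in $y$, we find a point $O\in\Hy$ with
$\|d(f,O)\|_{1,B}\lesssim\ell V$. The function $d(f,O)$ has gradient at
most $|\nabla f|$, so \eqref{poincare} and \eqref{trud1} give
\[
\|d(f,O)\|_{2,B}\lesssim\ell V,\qquad \|e^{d(f,O)}\|_{2,B}\lesssim1.
\]

The construction of $f^\ell$ commutes with isometries. For estimates at
the point $x$ we may therefore assume that $O=Q$. Then \eqref{euclid}
gives $\||f-Q|_e\|_{1,B}\lesssim\ell V$, and hence
\[
|F(x)-Q|_e+\ell|\nabla F(x)|_e+\ell^2|\nabla^2F(x)|_e
\lesssim\ell V\lesssim1.
\]
Thus $F(x)$ lies in a fixed compact convex subset of the open forward
cone. It follows that
\[
|\nabla f^\ell(x)|\lesssim V,\qquad
|\tau(f^\ell)(x)|\lesssim\ell^{-1}V,\qquad
d(f^\ell(x),O)\lesssim\ell V.
\]
This proves the first two bounds. Using also \eqref{riesz} with $y=x$,
we get
\begin{equation}\label{dominate}
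d(f(x),f^\ell(x))\lesssim\ell\,\MM(|\nabla f|)(x)
\quad\text{for a.e. }x,
\end{equation}
which proves the third.

A function in $W^{1,1}_{loc}$ is differentiable in the $L^1$ sense
almost everywhere, see \cite[Section 6.1]{EvGa}. Since $\eta$ is even,
it follows that $F(x)-f(x)=o(\ell)$ for a.e.\ $x$. So the left-hand side
of \eqref{dominate} is $o(\ell)$ for a.e.\ $x$, and the last claim
follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropTerminal}]
We apply the two lemmas with $\psi=\phi(t')^\ell$ and
$\ell=|t-t'|^{1/2}$. This gives
$\dd(\phi(t),\phi(t'))\lesssim|t-t'|^{1/2}$. Hence $\phi(t)$ converges
in the metric $\dd$ to some map $\phi^*$ as $t\to T$.

By conservation of mass and energy, \eqref{trud2} and \eqref{euclid},
the maps $\phi(t)$ are bounded in $W^{1,3/2}_{loc}(\R^2:\R^3)$. So they
converge weakly to $\phi^*$ in this space. The density
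$|\nabla b|^2+|W|^2$ is a nonnegative quadratic form in $\nabla\phi$
whose coefficients are continuous functions of $\phi$. By lower
semicontinuity, $\phi^*\in\EE_Q$ and $E(\phi^*)\leq E(\phi_0)$.

Letting $t'\to T$ in Lemma \ref{compare}, we obtain
\begin{equation}\label{deltabound}
\delta(s)\lesssim\dd(\phi^*,\psi)
+s\big(\|\nabla\psi\|_{L^\infty}+\|\tau(\psi)\|_{L^2}\big).
\end{equation}
Take $\psi=(\phi^*)^\ell$ with $\ell=A\sqrt s$. Lemma \ref{regularize}
gives $\limsup_{s\to0}\delta(s)/\sqrt s\lesssim A^{-1}$ for every $A$,
which is \eqref{deltadef}.

If $\phi^*-Q\in H^2\cap W^{1,\infty}$, we take $\psi=\phi^*$ in
\eqref{deltabound}. Suppose finally that $\phi^*-Q\in H^\sigma$ with
$1<\sigma<2$. Then $\phi^*$ is bounded, and for $\ell\leq1$ the function
$F=\eta_\ell*\phi^*$ satisfies
\[
\|F-\phi^*\|_{L^2}\lesssim\ell^\sigma,\qquad
\|\nabla F\|_{L^2}\lesssim1,\qquad
\|\nabla F\|_{L^\infty}+\|\nabla^2F\|_{L^2}\lesssim\ell^{\sigma-2}.
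\]
With $\psi=\Pi(F)$ the bound \eqref{deltabound} becomes
$\delta(s)\lesssim\ell^\sigma+s\ell^{\sigma-2}$, and we take
$\ell=\sqrt s$.
\end{proof}

\section{Equipartition: proof of Proposition \ref{PropEqui}}\label{EQUI}

The proof has two parts. Lemma \ref{rigid} shows that an oscillation of
$b$ of definite size forces $W$ to be large on the same scale. Lemma
\ref{multiscale} deals with the energy carried by small oscillations,
which may be spread over many scales. Both rest on the following
identity.

For $f\in C_c^\infty(B(0,1))$ we define the functions of $(t,x,\lambda)$
\begin{equation}\label{kappaGamma}
\kappa=\frac{f_\lambda*u}{\eta_\lambda*u},\qquad
\Gamma=f_\lambda*(au)-\kappa\,\eta_\lambda*(au).
\end{equation}
The map \eqref{affine} multiplies $u$ by a constant and adds a constant
multiple of $u$ to $au$. Therefore it leaves both $\kappa$ and $\Gamma$
unchanged. For a kernel $k$ we abbreviate
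$(\nabla k)_\lambda*W=\sum_j(\partial_jk)_\lambda*W_j$.

\begin{lemma}\label{identity}
With constants which may also depend on $f$,
\begin{equation}\label{Gammaeq}
|\Gamma|\lesssim\lambda w,\qquad
\partial_t\Gamma=f_\lambda*\Delta b-\kappa\,\eta_\lambda*\Delta b
+O(w^2).
\end{equation}
If $f=\theta$, then $|\kappa|\lesssim\beta$ and
\begin{equation}\label{product}
\begin{split}
\partial_t(\kappa\Gamma)={}&(\theta_\lambda*b)\,\Delta(\theta_\lambda*b)
-\big((\nabla\eta)_\lambda*W\big)\big((\nabla\theta)_\lambda*W\big)\\
&+O\big(\lambda^{-1}\beta^2v+\beta w^2\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
All the terms are invariant under \eqref{affine}; for $\theta_\lambda*b$
this is because $\int\theta=0$. We fix $(t,x,\lambda)$ and apply one
time-independent isometry, so that $a_B=b_B=0$ at the time $t$. Lemma
\ref{normal} then gives $|\kappa|\lesssim1$ and
$\|au\|_{1,B}\lesssim\lambda w$, which proves the bound for $\Gamma$. By
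\eqref{ueq},
\begin{equation}\label{kappat}
\partial_t\kappa=-\frac{(\nabla f)_\lambda*(uW)
-\kappa\,(\nabla\eta)_\lambda*(uW)}{\lambda\,\eta_\lambda*u}
=O(\lambda^{-1}w),
\end{equation}
and
\[
\begin{split}
\partial_t\Gamma={}&f_\lambda*\Delta b-\kappa\,\eta_\lambda*\Delta b
-\partial_t\kappa\;\eta_\lambda*(au)\\
&-\lambda^{-1}\big[(\nabla f)_\lambda*(auW)
-\kappa\,(\nabla\eta)_\lambda*(auW)\big].
\end{split}
\]
The last two terms are $O(w^2)$ by \eqref{n3} and \eqref{kappat}. This
proves \eqref{Gammaeq}.

Now let $f=\theta=\Delta\eta$. By \eqref{n1},
\[
\kappa=\theta_\lambda*b+O(\beta^2),\qquad|\kappa|\lesssim\beta.
\]
Since $|\theta_\lambda*\Delta b|+|\eta_\lambda*\Delta b|
\lesssim\lambda^{-1}v$, it follows from \eqref{Gammaeq} that
\[
\kappa\,\partial_t\Gamma=(\theta_\lambda*b)\,\Delta(\theta_\lambda*b)
+O\big(\lambda^{-1}\beta^2v+\beta w^2\big).
\]
Next we use $\theta_\lambda*a=\lambda(\nabla\eta)_\lambda*\nabla a$,
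together with \eqref{n2}, \eqref{n3} and \eqref{kappat}, to get
\[
\Gamma=\lambda\big[(\nabla\eta)_\lambda*W+O(\beta w)\big],\qquad
\partial_t\kappa=-\lambda^{-1}\big[(\nabla\theta)_\lambda*W
+O(\beta w)\big].
\]
Multiplying these two expressions completes the proof of
\eqref{product}.
\end{proof}

The next lemma is where the example \eqref{liouville} is excluded.

\begin{lemma}\label{rigid}
For any $E_0,\eps>0$ there is $L\geq1$ with the following property. Let
$\phi$ be a solution with energy at most $E_0$ on a closed interval $I$
of length $\lambda^2$. If $\beta(t_0,x_0,\lambda)\geq\eps$ for some
$t_0\in I$, then
\[
\lambda^{-2}\int_I\int_{B(x_0,L\lambda)}|W|^2\,dxdt\geq L^{-1}.
\]
\end{lemma}

\begin{proof}
By scaling and translation we take $\lambda=1$, $x_0=0$ and $I=[0,1]$.
If the lemma is false, there are solutions $\phi_n$ and times $t_n$ such
that
\begin{equation}\label{Wzero}
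\beta_n(t_n,0,1)\geq\eps,\qquad
\int_0^1\int_{B(0,n)}|W_n|^2\,dxdt\to0.
\end{equation}
Using \eqref{affine} we normalize $b_n(t_n)$ to have mean zero on
$B(0,1)$. Along a subsequence, $b_n(t_n)\to b_\infty$ weakly in
$H^1_{loc}$ and strongly in $L^k_{loc}$ for all $k<\infty$. The limit
has $\nabla b_\infty\in L^2(\R^2)$, and it is not constant by
\eqref{Wzero}.

By the first equation in \eqref{abeq} and by \eqref{Wzero}, for any test
function $f$,
\[
\sup_{t\in[0,1]}\Big|\int f\,\big(b_n(t)-b_n(t_n)\big)\,dx\Big|\to0.
\]
The gradients $\nabla b_n(t)$ are bounded in $L^2$. So the Poincar\'e
inequality, Rellich's theorem and \eqref{trud1} show that
\[
b_n(t)\to b_\infty\quad\text{and}\quad u_n(t)\to e^{b_\infty}
\quad\text{in }L^1_{loc},\text{ uniformly in }t\in[0,1].
\]

Fix $\rho>0$ and $f\in C_c^\infty(B(0,1))$. We take \eqref{Gammaeq} at
$(x,\lambda)=(0,\rho)$ and integrate it against a function in
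$C_c^\infty((0,1))$ with integral one. By \eqref{Wzero} we have
$w_n(\cdot,0,\rho)\to0$ in $L^2(0,1)$. Hence the terms
$\partial_t\Gamma_n$ and $O(w_n^2)$ disappear in the limit, and
\[
f_\rho*\Delta b_\infty(0)=c\,f_\rho*e^{b_\infty}(0),\qquad
c=\frac{\eta_\rho*\Delta b_\infty(0)}{\eta_\rho*e^{b_\infty}(0)}.
\]
Since $f$ is arbitrary, $\Delta b_\infty=c\,e^{b_\infty}$ on
$B(0,\rho)$. It follows that $c$ does not depend on $\rho$ and that the
equation holds on $\R^2$. Then
\[
|c|\int\zeta(x/\rho)e^{b_\infty}dx
=\Big|\int\nabla[\zeta(x/\rho)]\cdot\nabla b_\infty\,dx\Big|
\lesssim\|\nabla b_\infty\|_{L^2(|x|\geq\rho)}.
\]
Letting $\rho\to\infty$ we get $c=0$. So $b_\infty$ is harmonic with
square integrable gradient, hence constant. This is a contradiction.
\end{proof}

For a compact set $\Sigma$ we write
$\Sigma^k=\{x:\dist(x,\Sigma)\leq k\}$.

\begin{lemma}\label{multiscale}
Let $\phi$ be a solution on $[0,1)$, let $\Sigma$ be compact, and let
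$0<\ell\leq1$. Set
\[
\eps(t)=\sup\{\beta(t,x,\lambda):\ x\in\Sigma^1,\ 0<\lambda\leq\ell\}.
\]
Then
\[
\int_0^1\int_\Sigma|\nabla b|^2dxdt\lesssim\ell+\int_0^1\Big(\eps(t)
+\|W(t)\|_{L^2(\Sigma^2)}
+\|\eta_\ell*\nabla b(t)\|_{L^2(\Sigma^1)}^2\Big)dt.
\]
\end{lemma}

\begin{proof}
Choose a smooth function $\chi$ supported in $\Sigma^1$ with
$0\leq\chi\leq1$, $\chi=1$ on $\Sigma$ and $|\nabla\chi|\lesssim1$. We
take $f=\theta$ in \eqref{kappaGamma}, and for $\lambda_0\in(0,\ell)$ we
define
\[
G(t)=\int\chi^2\int_{\lambda_0}^\ell\kappa\Gamma\,
\frac{d\lambda}\lambda\,dx.
\]
All the bounds below are uniform in $\lambda_0$. Let
$\widetilde W=\mathbf1_{\Sigma^2}W$ and
\[
N=\big[\MM(|\nabla\phi|^{7/4})\big]^{4/7},\qquad
\widetilde N=\big[\MM(|\widetilde W|^{7/4})\big]^{4/7}.
\]
Then $\|N\|_{L^2}\lesssim1$ and
$\|\widetilde N\|_{L^2}\lesssim\|\widetilde W\|_{L^2}$. For
$x\in\Sigma^1$ and $\lambda\leq\ell$, the bounds \eqref{betasmall} give
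\begin{equation}\label{maxbounds}
v\lesssim\min(N,\lambda^{-1}),\qquad
\beta\lesssim\min(\lambda N,\eps(t)),\qquad w\leq\widetilde N.
\end{equation}
In particular $|\kappa\Gamma|\lesssim\lambda^2N^2$, so
\begin{equation}\label{Gbound}
|G(t)|\lesssim\ell^2.
\end{equation}

We compute $G'$ from \eqref{product}. For the error terms we use
\eqref{maxbounds} and split each integral where the two entries of the
minimum are equal, as in Hedberg's argument \cite{He}. This gives
\[
\begin{split}
\int_0^\ell\lambda^{-1}\beta^2v\,\frac{d\lambda}\lambda
&\lesssim N\int_0^\infty\min(N,\eps(t)/\lambda)^2\,d\lambda
\lesssim\eps(t)N^2,\\
\int_0^\ell\beta w^2\,\frac{d\lambda}\lambda
&\lesssim\widetilde N\int_0^\ell v^2\,d\lambda\lesssim\widetilde NN.
\end{split}
\]
So these terms contribute $O(\eps(t)+\|\widetilde W\|_{L^2})$ to $G'$.

In the second term of \eqref{product} we can replace $W$ by
$\widetilde W$. The kernels $\nabla\eta$ and $\nabla\theta$ have mean
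zero. By the Cauchy--Schwarz inequality and Plancherel's theorem, this
term contributes $O(\|\widetilde W\|_{L^2}^2)$, which is
$O(\|\widetilde W\|_{L^2})$.

For the first term we have $\|\theta_\lambda*b\|_{L^2}\lesssim\lambda$
and $\|\theta_\lambda*\nabla b\|_{L^2}\lesssim1$. An integration by
parts gives
\[
\int\chi^2(\theta_\lambda*b)\,\Delta(\theta_\lambda*b)\,dx
=-\|\chi\,(\theta_\lambda*\nabla b)\|_{L^2}^2+O(\lambda).
\]
We now integrate $G'$ in time, use \eqref{Gbound}, and let
$\lambda_0\to0$. The result is
\begin{equation}\label{sqfn}
\int_0^1\int_0^\ell\|\chi\,(\theta_\lambda*\nabla b)\|_{L^2}^2\,
\frac{d\lambda}\lambda\,dt
\lesssim\ell+\int_0^1\big(\eps(t)+\|\widetilde W(t)\|_{L^2}\big)\,dt.
\end{equation}

Finally, every $F\in L^2$ satisfies
\[
\|F\|_{L^2}^2\lesssim\|\eta_\ell*F\|_{L^2}^2
+\int_0^\ell\|\theta_\lambda*F\|_{L^2}^2\,\frac{d\lambda}\lambda.
\]
Indeed, on the Fourier side the first multiplier is bounded below when
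$\ell|\xi|\leq c$, for a small $c>0$, and the second is bounded below
when $\ell|\xi|\geq c$. We apply this to $F=\chi\nabla b$. The
commutators of $\chi$ with convolution by $\theta_\lambda$ and
$\eta_\ell$ have $L^2$ operator norms $O(\lambda)$ and $O(\ell)$. So the
lemma follows from \eqref{sqfn}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropEqui}]
We rescale, setting
\[
\phi_n(x,t)=\phi(\sqrt{s_n}\,x,\ T-s_n+s_nt),\qquad
b_n^*(x)=b^*(\sqrt{s_n}\,x),\qquad K_n=\Sigma_n/\sqrt{s_n}.
\]
Then $\phi_n$ is a solution on $[0,1)$ with the same energy, and the
neighborhood $K_n^2$ is $U_n/\sqrt{s_n}$. By hypothesis, the functions
\[
\omega_n(t)=\int_{K_n^2}|W_n(t)|^2\,dx
\]
tend to zero in $L^1(0,1)$. It remains to show that
$\int_0^1\int_{K_n}|\nabla b_n|^2\to0$.

Let $\delta_n=\delta(s_n)/\sqrt{s_n}$, which tends to zero by
\eqref{deltadef}. Choose $\ell_n\to0$ such that $\delta_n/\ell_n\to0$.
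We apply Lemma \ref{multiscale} to $\phi_n$, $K_n$ and $\ell_n$, and we
check that every term on its right-hand side tends to zero. For $\ell_n$
and for the term with $W_n$ this is clear.

By \eqref{bconv} we have $\|b_n(t)-b_n^*\|_{L^2}\leq\delta_n$. Hence
\[
\|\eta_{\ell_n}*\nabla b_n(t)\|_{L^2(K_n^1)}
\lesssim\frac{\delta_n}{\ell_n}+\|\nabla b^*\|_{L^2(U_n)}.
\]
This tends to zero uniformly in $t$, because $|U_n|\to0$.

The functions $\eps_n(t)$ are lower semicontinuous and uniformly
bounded. Fix $\eps>0$, let $L$ be given by Lemma \ref{rigid}, and let
$n$ be so large that $L\ell_n\leq1/2$. If $\eps_n(t)>\eps$, then
$\beta_n(t,x,\lambda)>\eps$ for some $x\in K_n^1$ and
$\lambda\leq\ell_n$. Choose a closed interval $I\subset[0,1)$ of length
$\lambda^2$ which contains $t$. Since $B(x,L\lambda)\subset K_n^2$,
Lemma \ref{rigid} gives $|I|^{-1}\int_I\omega_n\geq L^{-1}$. By the weak
type inequality for the maximal function in the time variable,
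\[
|\{t\in[0,1):\eps_n(t)>\eps\}|\lesssim L\int_0^1\omega_n\,dt\to0.
\]
Since $\eps$ is arbitrary, $\int_0^1\eps_n\,dt\to0$. This completes the
proof.
\end{proof}

\section{Localized solutions: proofs of Theorems \ref{Main3} and
\ref{Main4}}\label{RIGID}

In this section $p$, $h$ and $S_{jk}$ correspond to
$K=\log(1+\cosh r)$, and constants may depend on the solution. By
conservation of mass and energy and by \eqref{trud2},
\begin{equation}\label{polarbounds}
\sup_t\big(\|\sinh r\|_{L^2}+\|m\|_{L^2}+\|p\|_{L^1}+\|q\|_{L^1}\big)
<\infty.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{Main3}]
Since $\phi$ is not constant, $M>0$.

\emph{Step 1: the center.} By \eqref{masslaw} and \eqref{polarbounds},
the time derivative of $\int\zeta((x-x_0)/R)\,m\,dx$ is $O(R^{-1})$,
uniformly in $x_0$. Let $R$ be large and $|t-t'|\leq1$. By
\eqref{tight}, each of the balls $B(y(t),2R)$ and $B(y(t'),R)$ contains
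more than half of the mass at time $t'$. So they intersect, and
$|y(t)-y(t')|\leq3R$. We may therefore replace $y$ by its piecewise
linear interpolation at the integers. This changes $y$ by a bounded
function and makes it Lipschitz.

\emph{Step 2: a lower bound.} The function $\gamma=\tanh(r/2)$ satisfies
$\gamma^2=m/(m+2)$ and $|\nabla\gamma|=|\nabla r|/(m+2)$. With
$B=B(y(t),R)$ and $R$ large,
\[
\frac M2\leq\int_Bm\,dx\leq\|\gamma^2\|_{L^2}\|m+2\|_{L^2(B)}
\lesssim\|\gamma\|_{L^2}\|\nabla\gamma\|_{L^2}
\lesssim\|\nabla\gamma\|_{L^2}.
\]
Hence there is $c_0>0$ such that
\begin{equation}\label{czero}
\int\frac{2|\nabla r|^2}{m+2}\,dx\geq c_0\qquad\text{for all }t\geq0.
\end{equation}

\emph{Step 3: the averaged identities.} Let
$X=(x-y(t))\zeta((x-y(t))/R)$. Then
\[
|\partial_lX_k-\delta_{kl}|\lesssim\mathbf1_{|x-y(t)|\geq R},
\]
and $\Delta X$ is supported in the same region and has $L^2$ norm
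$O(1)$. By \eqref{masslaw}, \eqref{momlaw} and \eqref{tight}, for almost
every $t$,
\[
\begin{split}
\frac d{dt}\int X_k\,m\,dx&=\int\partial_lX_k\,(q_l-\dot y_lm)\,dx
=\int q_k\,dx-M\dot y_k+o_R(1),\\
\frac d{dt}\int X_k\,p_j\,dx&=\int\big[\partial_lX_k\,
(S_{jl}-\dot y_lp_j)+\Delta X_k\,\partial_j[K(\phi)]\big]\,dx\\
&=\int S_{jk}\,dx-P_j\dot y_k+o_R(1).
\end{split}
\]
Here $o_R(1)\to0$ as $R\to\infty$, uniformly in $t$. The two
differentiated integrals are $O(R)$. We write $[\,\cdot\,]_t$ for the
average over $[0,t]$ and $c(t)=y(t)/t$. Letting first $t\to\infty$ and
then $R\to\infty$, we obtain
\begin{equation}\label{averaged}
\Big[\int q\,dx\Big]_t=Mc(t)+o(1),\qquad
\Big[\int S_{jk}\,dx\Big]_t=P_jc_k(t)+o(1)
\end{equation}
as $t\to\infty$.

\emph{Step 4: the motion.} Since $S_{12}=S_{21}$, we get
$c(t)\wedge P\to0$. Taking the trace in \eqref{averaged} gives
\begin{equation}\label{trace}
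c(t)\cdot P=\Big[\int2h\,dx\Big]_t+o(1).
\end{equation}
By \eqref{hpolar}, \eqref{czero} and the Cauchy--Schwarz inequality,
\[
\int2h\,dx\geq c_0+2\int\frac{|p|^2}m\,dx\geq c_0+\frac{2|P|^2}M.
\]
This proves that $P\neq0$ and that \eqref{ballistic} holds.

\emph{Step 5: the amplitude.} Let $\xi=P/M$. By \eqref{averaged} and
\eqref{trace},
\begin{equation}\label{Dzero}
[\mathcal D]_t\to0,\qquad\text{where }\
\mathcal D=\int(2h-\xi\cdot q)\,dx.
\end{equation}
The function $2\xi\cdot(m\xi-p)$ has integral zero. We add it to the
integrand and use \eqref{hpolar}, \eqref{czero} and $q=(m+2)p$:
\[
\mathcal D\geq c_0+\int\Big(\frac{2(m+1)}m|p|^2-(m+4)\,\xi\cdot p
+2m|\xi|^2\Big)\,dx.
\]
Minimizing the integrand over $p$ gives
\[
\mathcal D\geq c_0+|\xi|^2\int m\Big(2-\frac{(m+4)^2}{8(m+1)}\Big)\,dx
=c_0+\frac{|\xi|^2}8\int\frac{m^2(8-m)}{m+1}\,dx.
\]
If \eqref{nine} fails, then $\sup_xm\leq8+o(1)$ as $t\to\infty$. Since
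$\int m^2/(m+1)\,dx\leq M$, we get $\mathcal D\geq c_0-o(1)$. This
contradicts \eqref{Dzero}.
\end{proof}

For the last proof we need the following special case of
\cite[Theorem 3]{KoTa}. That theorem holds for complex-valued
potentials, as is pointed out in \cite[Section 1]{FrSi}.

\begin{lemma}[Koch--Tataru]\label{KT}
Let $V\in L^1\cap L^\infty(\R^2:\mathbb C)$ and $\mu>0$. If
$f\in H^1(\R^2)$ solves $-\Delta f-Vf=\mu f$, then $f=0$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{Main4}]
The solution tends to $Q$ at spatial infinity at every time. So $G_t$
fixes $Q$, and it is the rotation about $Q$ by an angle $\omega t$, for
some $\omega\in\R$. The group $L_t$ either fixes a point or consists of
translations. In the first case $\phi$ is localized around a constant
$y$, so it is constant by Theorem \ref{Main3}. We may therefore assume
that $L_tx=x-ct$ for some $c\in\R^2$.

Suppose first that $\omega\geq|c|^2/4$. By \eqref{twoforms} we have
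$\Delta\phi=|\nabla\phi|^2\phi-\phi\times\partial_t\phi$. The third
component of this identity is
\[
\begin{split}
\Delta m&=(1+m)|\nabla\phi|^2+\phi_1\partial_t\phi_2
-\phi_2\partial_t\phi_1\\
&=(1+m)|\nabla\phi|^2+\omega\sinh^2r-c\cdot q.
\end{split}
\]
Since $|q|\leq\sinh r\,|\nabla\phi|$, it follows that
\[
\Delta m\geq\big(|\nabla\phi|-\tfrac12|c|\sinh r\big)^2\geq0.
\]
Thus $m$ is nonnegative, subharmonic, and tends to zero at infinity.
Hence $m=0$.

Suppose now that $\omega<|c|^2/4$. We use the disc coordinate
$z=(\phi_1+i\phi_2)/(1+\phi_3)$, in which $g=4(1-|z|^2)^{-2}|dz|^2$ and
the equation reads
\[
\partial_tz=i\Big(\Delta z
+\frac{2\bar z\,\partial_kz\,\partial_kz}{1-|z|^2}\Big).
\]
Here $z(x,t)=e^{i\omega t}z_0(x-ct)$, where $z_0$ belongs to every $H^k$
and $\sup|z_0|<1$. Define
\[
V=\frac{\bar z_0}{z_0}\cdot
\frac{2\,\partial_kz_0\,\partial_kz_0}{1-|z_0|^2}
\ \text{ on }\{z_0\neq0\},\qquad V=0\ \text{ elsewhere}.
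\]
Then $|V|\lesssim|\nabla z_0|^2$, so $V\in L^1\cap L^\infty$, and
\[
\omega z_0+ic\cdot\nabla z_0=\Delta z_0+Vz_0.
\]
The function $f=e^{-ic\cdot x/2}z_0$ is in $H^1$ and solves
\[
-\Delta f-Vf=\big(\tfrac14|c|^2-\omega\big)f.
\]
By Lemma \ref{KT} we have $f=0$, so $\phi\equiv Q$.
\end{proof}

\end{document}
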